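\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}

\title{Stochastic homogenization without uniform ellipticity:\\ a sharp threshold for Lagrangian mean curvature flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the potential equation of Lagrangian mean curvature flow, which is strictly but not uniformly parabolic, can fail to homogenize under an arbitrarily small smooth stationary ergodic forcing, although it homogenizes under every small almost periodic one. For quadratic initial data we find the exact amplitude at which the failure begins.
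\end{abstract}

\section*{Introduction}

Let $n\ge2$. For a symmetric matrix $M$ with eigenvalues $\lambda_1(M)\le\dots\le\lambda_n(M)$, put
\[
F(M):=\sum_{i=1}^n\arctan\lambda_i(M).
\]
We study the limit $\eps\to0$ in
\begin{equation}\label{eq}
\left\{\begin{array}{ll}
\partial_tu^\eps=F(D^2u^\eps)+V(x/\eps,\omega)&\text{in }\R^n\times(0,\infty),\\
u^\eps(\cdot,0)=u_0&\text{in }\R^n,
\end{array}\right.\tag{E}
\end{equation}
where the forcing $V$ is bounded, Lipschitz in space, stationary and ergodic. Here $F$ is the special Lagrangian operator of Harvey and Lawson \cite{HL}, and for $V=0$ the graph of $Du^\eps$ moves by mean curvature \cite{SW}. The operator is real analytic and its linearization is positive definite at every matrix. It is not uniformly elliptic, and it is neither convex nor concave.

Stochastic homogenization in nondivergence form goes back to Papanicolaou and Varadhan \cite{PV} in the linear case. Caffarelli, Souganidis and Wang \cite{CSW} proved it for uniformly elliptic fully nonlinear operators, with no convexity assumption. The parabolic case is treated by Lin \cite{Lin}, and rates are obtained in \cite{CS,AS2}. Armstrong and Smart \cite{AS1} let the ellipticity degenerate as a function of the space variable, and found the optimal moment condition on it. For periodic and almost periodic media see \cite{E,LS}. The known counterexamples with well behaved coefficients concern Hamilton--Jacobi equations, where the nonlinearity is in the gradient (Ziliotto \cite{Z}, and then \cite{FS,FFZ,J}). As far as we know, it was open whether the theorem of \cite{CSW} survives when the ellipticity degenerates only as the Hessian tends to infinity, in a situation where periodic homogenization holds.

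We show that it does not, and we locate the breakdown exactly for \eqref{eq}. Suppose that $|V|\le a<\pi/2$. Then \eqref{eq} homogenizes for every almost periodic $V$. For a quadratic initial datum with Hessian $M$, it homogenizes for every stationary ergodic $V$ if and only if
\[
2a+\arctan\lambda_n(M)-\arctan\lambda_1(M)\le\pi .
\]
For example, the datum $m(x_1^2-x_2^2)/2$ in the plane is a stationary solution of the unforced equation. Homogenization can fail for it precisely when $m>\cot a$, so a forcing of any positive size suffices. We do not settle whether a finite range of dependence restores homogenization above the threshold.

Section 1 defines the medium used for the negative half and states the theorem. Section 2 proves both halves. Section 3 deals with almost periodic media.

\section{The medium and the main result}

Throughout, $0<a<\pi/2$ is fixed, $B_r$ is the ball of radius $r$ about the origin, and $|M|$ is the operator norm. The map $F$ is odd, nondecreasing and $n$-Lipschitz, and $|F|<n\pi/2$. An \emph{admissible medium} is a jointly measurable random field $V$ with Lipschitz realizations and $|V|\le a$, which is stationary and ergodic under the translations of $\R^n$.

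Initial data are sums of a quadratic form and a bounded uniformly continuous function. Solutions are viscosity solutions that differ from this quadratic form by a function bounded on bounded time intervals. Since $F$ is Lipschitz and the dependence on $x$ is additive, existence, uniqueness and comparison are standard \cite{CIL}.

\subsection{The forcing term}\label{medium}

We place thin plates of two orientations at all scales, and let a larger plate overwrite a smaller one where they meet. This priority rule is due to Ziliotto \cite{Z}, who used it with segments in the plane.

Let $L_k:=2^{k^2}$ for $k\ge1$. Take independent Poisson processes $\Pi_k$ in $\R^n$, of intensities $L_k^{-n}$. Put $j(k):=2$ for even $k$ and $j(k):=1$ for odd $k$. Each $p\in\Pi_k$ is the center of a \emph{plate of level $k$},
\[
\{x:\ x_{j(k)}=p_{j(k)},\ \ |x_i-p_i|\le L_k\text{ for }i\ne j(k)\}.
\]
Write $d_k(x)$ for the distance from $x$ to the union of these plates. Starting from $W_0:=0$, define
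\[
W_k:=\begin{cases}
\max\{W_{k-1},\ a-2a(d_k-2)_+\}&k\text{ even},\\
\min\{W_{k-1},\ -a+2a(d_k-2)_+\}&k\text{ odd}.
\end{cases}
\]
Each $W_k$ is $2a$-Lipschitz with values in $[-a,a]$. It equals $(-1)^ka$ where $d_k\le2$, and $W_{k-1}$ where $d_k\ge3$.

The expected number of plates of level $k$ that meet $[-R,R]^n$ is
\begin{equation}\label{count}
2R\,(2L_k+2R)^{n-1}L_k^{-n},
\end{equation}
which is summable in $k$. So almost surely the sequence $W_k$ is eventually constant on each compact set. Call its limit $W$. Finally, let $V$ be the convolution of $W$ with a fixed smooth probability density supported in $B_1$.

The field $V$ is a translation equivariant function of independent Poisson processes, so it is stationary and mixing. It is admissible, and $\|D^lV\|_\infty\le C_la$ for every $l$.

\subsection{Main result}

Set $Q_M(x):=\frac12Mx\cdot x$ and
\[
c_+(M):=F(M)-\arctan\lambda_1(M)-\frac\pi2+a,\qquad
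c_-(M):=F(M)-\arctan\lambda_n(M)+\frac\pi2-a .
\]
Thus $c_+(M)-c_-(M)=2a+\arctan\lambda_n(M)-\arctan\lambda_1(M)-\pi$.

\begin{theorem}\label{main}
Let $u^\eps$ solve \eqref{eq} with $u_0=Q_M$.
\begin{enumerate}
\item[(i)] Suppose that $c_+(M)\le c_-(M)$. For every admissible medium there is a deterministic number $\bar F(M)$ such that, almost surely, $u^\eps(x,t)\to Q_M(x)+\bar F(M)t$ locally uniformly.
\item[(ii)] Suppose that $c_+(M)>c_-(M)$. Choose orthonormal coordinates in which $M$ is diagonal, with $M_{11}=\lambda_n(M)$ and $M_{22}=\lambda_1(M)$, and let $V$ be the medium of Subsection \ref{medium}. Almost surely, for all $x\in\R^n$ and $t>0$,
\[
\liminf_{\eps\to0}u^\eps(x,t)=Q_M(x)+c_-(M)t,\qquad
\limsup_{\eps\to0}u^\eps(x,t)=Q_M(x)+c_+(M)t .
\]
\end{enumerate}
\end{theorem}

The growth of $Q_M$ plays no role in the failure. Proposition \ref{barrier} below gives non-convergence for every smooth compactly supported datum that agrees with $Q_M$ on $B_1$.

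\section{Proof of the theorem}

\subsection{Reduction to the cell problem}

For $\delta>0$, let $v_\delta=v_\delta^M$ be the bounded solution of
\begin{equation}\label{cell}
\delta v_\delta=F(M+D^2v_\delta)+V\quad\text{in }\R^n .
\end{equation}
By uniqueness it is a stationary field. By comparison, $|\delta v_\delta-F(M)|\le a$, and $\delta v_\delta^M$ is nondecreasing and $n$-Lipschitz in $M$. The rescaled function $w_\delta(x):=\delta v_\delta(x/\sqrt\delta)$ solves
\begin{equation}\label{cell2}
w_\delta=F(M+D^2w_\delta)+V(x/\sqrt\delta).
\end{equation}
We first prove that $w_\delta$ is H\"older continuous uniformly in $\delta$, by the method of Ishii and Lions \cite{IL}. The following interlacing inequality takes the place of uniform ellipticity.

\begin{lemma}\label{interlace}
Given $M$ and $\kappa\in(0,1)$, there is $T$ with the following property. Let $X,Y$ be symmetric matrices and $e$ a unit vector such that
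\[
X\xi\cdot\xi-Y\zeta\cdot\zeta\le-T|\xi-\zeta|^2\qquad\text{whenever }\xi-\zeta\in\R e .
\]
Then $F(M+Y)-F(M+X)\ge\pi-(n+1)\kappa$.
\end{lemma}

\begin{proof}
Put $\alpha_i:=\lambda_i(M+X)$ and $\beta_i:=\lambda_i(M+Y)$, with $\beta_0:=-\infty$ and $\alpha_{n+1}:=+\infty$. It suffices to show that
\[
\arctan\alpha_{i+1}\le\arctan\beta_i+\kappa\qquad(0\le i\le n),
\]
since the sum of these inequalities is the assertion.

Suppose that one of them fails. Define $\alpha$ and $\beta$ by $\arctan\alpha=\arctan\alpha_{i+1}-\kappa/4$ and $\arctan\beta=\arctan\beta_i+\kappa/4$. Then $\alpha-\beta\ge\kappa/2$ and $|\beta|\le\cot(\kappa/4)$. We have $M+X\ge\alpha$ on a subspace $S$ of dimension $n-i$, and $M+Y\le\beta$ on a subspace $S'$ of dimension $i$. Since $\dim(S\times S')>\dim e^\perp$, there is a nonzero pair $(\xi,\zeta)\in S\times S'$ with $h:=\xi-\zeta\in\R e$. With $C:=\cot(\kappa/4)+|M|$,
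\begin{align*}
-T|h|^2&\ge(\alpha I-M)\xi\cdot\xi-(\beta I-M)\zeta\cdot\zeta\\
&=(\alpha-\beta)|\xi|^2+(\beta I-M)h\cdot(2\xi-h)\\
&\ge\frac\kappa4|\xi|^2-\Big(\frac{4C^2}{\kappa}+C\Big)|h|^2 .
\end{align*}
For $T>4C^2/\kappa+C$ this forces $\xi=h=0$, a contradiction.
\end{proof}

\begin{lemma}\label{holder}
There is $L=L(n,a,M)$ such that $|w_\delta(x)-w_\delta(y)|\le L|x-y|^{1/2}$ for all $\delta,x,y$ and every Lipschitz $V$ with $|V|\le a$.
\end{lemma}

\begin{proof}
Write $w=w_\delta$ and $\langle x\rangle=(1+|x|^2)^{1/2}$. If the estimate fails, then for all small $\sigma>0$ the function
\[
w(x)-w(y)-L|x-y|^{1/2}-\sigma\langle x\rangle-\sigma\langle y\rangle
\]
has a positive maximum. At a maximum point, $r:=|x-y|$ satisfies $0<r<(\pi/L)^2$, because $w$ oscillates by at most $2a<\pi$.

The Hessian of $L|\cdot|^{1/2}$ at $x-y$ has the eigenvector $e=(x-y)/r$, with eigenvalue $-Lr^{-3/2}/4$. Apply the theorem on sums \cite[Theorem 3.2]{CIL}, with its free parameter small. It gives matrices $X,Y$ that satisfy the hypothesis of Lemma \ref{interlace} with $T=Lr^{-3/2}/8\ge L^4/(8\pi^3)$, and for which
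\[
w(x)\le F(M+X)+n\sigma+a,\qquad w(y)\ge F(M+Y)-n\sigma-a .
\]
Take $\kappa=(\pi-2a)/(2n+2)$ and $L$ so large that Lemma \ref{interlace} applies. Then
\[
0<w(x)-w(y)\le-(\pi-2a)/2+2n\sigma,
\]
which is impossible for small $\sigma$.
\end{proof}

Now let $V$ be admissible, and define
\[
F^*(M):=\limsup_{\delta\to0}\delta v^M_\delta(0),\qquad F_*(M):=\liminf_{\delta\to0}\delta v^M_\delta(0).
\]
By Lemma \ref{holder} these random variables are translation invariant, hence deterministic. They are nondecreasing and $n$-Lipschitz in $M$. We claim that almost surely, for all $M$ and $R$,
\begin{equation}\label{unif}
F_*(M)\le\liminf_{\delta\to0}\inf_{B_R}w_\delta^M\le\limsup_{\delta\to0}\sup_{B_R}w_\delta^M\le F^*(M).
\end{equation}
It is enough to treat countably many $M$ and $R$, and the argument is the usual one. Fix $\kappa\in(0,1)$, and choose $\delta_0$ so that the stationary set
\[
G:=\{x:\ \delta v_\delta(x)\le F^*(M)+\kappa\text{ for all }\delta\le\delta_0\}
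\]
satisfies $\PP(0\notin G)<(\kappa/(R+1))^n$. By the ergodic theorem, for small $\delta$ every point of $B_R$ is within distance $\kappa$ of $\sqrt\delta\,G$. Lemma \ref{holder} then gives $w_\delta\le F^*(M)+\kappa+L\kappa^{1/2}$ on $B_R$. The lower bound is symmetric.

\begin{proposition}\label{sandwich}
Fix a realization of $V$ for which \eqref{unif} holds. Let $U^*$ and $U_*$ solve $\partial_tU=F^*(D^2U)$ and $\partial_tU=F_*(D^2U)$ respectively, with initial datum $u_0$. Then, locally uniformly, $U_*-o(1)\le u^\eps\le U^*+o(1)$.
\end{proposition}

\begin{proof}
We use the perturbed test function method of Evans \cite{E}. Put $C_0:=n\pi/2+a$. If $u_0$ is smooth, comparison gives
\begin{equation}\label{trivial}
|u^\eps(x,t)-u_0(x)|\le C_0t .
\end{equation}
By approximation, the upper half-relaxed limit $\bar u$ of $u^\eps$ takes the initial value $u_0$ for every allowed datum. By comparison and symmetry, it remains to show that $\bar u$ is a subsolution of the equation for $U^*$.

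Let $\bar u-\phi$ have a strict local maximum at $(x_0,t_0)$, with $\phi$ smooth and $t_0>0$. Put $N:=D^2\phi(x_0,t_0)$, and suppose that $\partial_t\phi(x_0,t_0)>F^*(N)+3\kappa$ for some $\kappa>0$. On a small cylinder about $(x_0,t_0)$ we have $\partial_t\phi\ge F^*(N)+2\kappa$ and $n|D^2\phi-N|\le\kappa$. Fix $\beta>0$ and set
\[
\phi^\eps(x,t):=\phi(x,t)+\eps^2v^N_{\beta\eps^2}(x/\eps).
\]
By \eqref{cell} and \eqref{unif}, for small $\eps$ this is a supersolution of \eqref{eq} in the cylinder. So $u^\eps-\phi^\eps$ attains its maximum over the cylinder on the parabolic boundary. Moreover $|\phi^\eps-\phi|\le C_0/\beta$. Letting $\eps\to0$ and then $\beta\to\infty$ contradicts the strictness of the maximum.
\end{proof}

For $u_0=Q_M$, the two bounds are $Q_M+F_*(M)t$ and $Q_M+F^*(M)t$.

\subsection{Why the threshold appears}

This subsection is informal and is not used later. Since $\arctan$ is bounded, the solution can form a sharp crease at a bounded price. A concave crease along an even plate sends the eigenvalue $\lambda_1(M)$ to $-\infty$, which lowers $F$ by $\arctan\lambda_1(M)+\pi/2$. On the plate the forcing is $a$. Hence the plate can rise at rate $c_+(M)$, and it pulls up a macroscopic neighborhood. In the same way an odd plate, with a convex crease, holds the rate down to $c_-(M)$.

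If $c_+(M)>c_-(M)$, these two effects are incompatible. Near a given point and at a given scale, the largest plate decides which one prevails, and its type keeps changing with the scale.

Conversely, a thin set can influence the limit only through a crease. We shall see that a lower rate below $c_-(M)$, or an upper rate above $c_+(M)$, must be witnessed on a set of positive density. The ergodic theorem applies to such sets.

\subsection{Subsolutions and supersolutions attached to plates}

\begin{proposition}\label{barrier}
Let $M$ and $V$ be as in Theorem \ref{main}(ii), and let $u_0$ be a smooth initial datum equal to $Q_M$ on $B_1$. Almost surely, for all $\eta\in(0,1)$, $x\in B_{1/2}$ and $0<t\le t_\eta:=\eta/(32n\pi)$,
\begin{align*}
\limsup_{\eps\to0}u^\eps(x,t)&\ge Q_M(x)+(c_+(M)-n\eta)t,\\
\liminf_{\eps\to0}u^\eps(x,t)&\le Q_M(x)+(c_-(M)+n\eta)t .
\end{align*}
\end{proposition}

\begin{proof}
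\emph{Step 1: finding an intact plate.} By \eqref{count}, the probability that a plate of level greater than $k$ meets $[-5L_k,5L_k]^n$ is at most $C\sum_{l>k}L_k/L_l$. This is summable in $k$. So almost surely no such plate exists once $k$ is large.

For a ball $B\subset B_1$, the events $\{\Pi_k\cap L_kB\ne\emptyset\}$ are independent, and each has probability $1-e^{-|B|}$. Almost surely, for every rational ball $B\subset B_1$, they occur for infinitely many even $k$ and infinitely many odd $k$.

Fix $x\in B_{1/2}$ and $\rho\in(0,1/4)$. It follows that there are arbitrarily large even $k$ and points $p$ with $|p-x|\le\rho$ such that, with $\eps=1/L_k$,
\begin{equation}\label{plate}
V(y/\eps)=a\qquad\text{whenever }|y-p|\le1/4\text{ and }|y_2-p_2|\le\eps .
\end{equation}
Indeed, $W=W_k=a$ within distance $2$ of the plate centered at $L_kp$.

\emph{Step 2: the subsolution.} Choose $K\ge1$ with $\arctan(\lambda_1(M)+K)>2a-\pi/2$, which is possible because $a<\pi/2$. Let $h$ be a smooth function with $|s|\le h(s)\le|s|+\eps$ for all $s$, and $h(s)=|s|$ for $|s|\ge\eps$. Put $g(s):=K(h(s)-s^2/2)$. Write $z=y-p$, and let $z'$ collect the coordinates of $z$ other than $z_2$. Define
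\[
\psi(y,t):=Q_M(y)+(c_+(M)-n\eta)t-\frac\eta2|z'|^2-g(z_2).
\]
The Hessian of $\psi$ is diagonal, and
\[
F(D^2\psi)\ge F(M)-\arctan\lambda_1(M)-(n-1)\eta+\arctan\big(\lambda_1(M)-g''(z_2)\big).
\]
Let $|z|\le1/4$. There are two cases.
\begin{itemize}
\item If $|z_2|\le\eps$, then $V(y/\eps)=a$ by \eqref{plate}, and the last term exceeds $-\pi/2$.
\item If $|z_2|>\eps$, then $V(y/\eps)\ge-a$ and $g''=-K$, so the last term exceeds $2a-\pi/2$.
\end{itemize}
In both cases $F(D^2\psi)+V(y/\eps)>c_+(M)-(n-1)\eta>\partial_t\psi$.

\emph{Step 3: comparison.} For $|z|\le1/4$ we have $g(z_2)\ge K|z_2|/2$, and therefore
\[
\frac\eta2|z'|^2+g(z_2)\ge\frac\eta2|z|^2 .
\]
In particular $\psi(\cdot,0)\le u_0$ on this ball, which lies in $B_1$. Since $c_+(M)+C_0<n\pi$, for $|z|=1/4$ and $t\le t_\eta$ we get from \eqref{trivial}
\[
\psi(y,t)\le Q_M(y)+c_+(M)t-\eta/32\le Q_M(y)-C_0t\le u^\eps(y,t).
\]
Hence $\psi\le u^\eps$ in the whole cylinder, and
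\[
u^\eps(x,t)\ge Q_M(x)+(c_+(M)-n\eta)t-\eta\rho^2/2-K(\rho+\eps).
\]
Letting $k\to\infty$ and then $\rho\to0$ proves the first inequality.

For the second, change the signs of $u^\eps$, $V$ and $M$, and exchange the first two coordinates. The equation is preserved because $F$ is odd. The odd plates now play the part of the even ones, and $c_+(-M)=-c_-(M)$.
\end{proof}

\subsection{Contact sets}

The next proposition holds in every admissible medium. As in \cite{CSW}, the proof relies on contact sets having positive density. Here the Alexandrov--Bakelman--Pucci estimate is available only on one side and only for a range of levels. This range produces the constants $c_\pm$.

\begin{proposition}\label{dichotomy}
If $F_*(M)<c_-(M)$ or $F^*(M)>c_+(M)$, then $F_*(M)=F^*(M)$.
\end{proposition}

\begin{proof}
By the change of signs just used, we may assume that $c:=F_*(M)<c_-(M)$. Let $\eta\in(0,1)$ satisfy $(n+2)\eta\le c_-(M)-c$. Almost surely there are arbitrarily small $\delta$ with $w_\delta(0)\le c+\eta/2$. Fix such a $\delta$ and write $w=w_\delta$.

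Let $\Gamma$ be the compact set of points at which $w+\frac\eta2|\cdot-y|^2$ attains its minimum over $\R^n$, for some $|y|\le1$. Comparison with the value at the origin shows that
\begin{equation}\label{gamma}
w\le c+\eta\text{ on }\Gamma,\qquad\Gamma\subset B_R,\qquad R:=3+\sqrt{2\pi/\eta}.
\end{equation}

\emph{Step 1: $|\Gamma|\ge\gamma$, where $\gamma>0$ does not depend on $\delta$ or $\omega$.} We follow the computation of Savin \cite[Lemma 2.1]{S}. Let
\[
w^\sigma(x):=\inf_z\Big\{w(z)+\frac{|x-z|^2}{2\sigma}\Big\},
\]
and define $\Gamma^\sigma$ from $w^\sigma$ in the same way as $\Gamma$ from $w$. The function $w^\sigma$ is semiconcave and tends uniformly to $w$ as $\sigma\to0$. So $\Gamma^\sigma$ lies in any prescribed neighborhood of $\Gamma$ when $\sigma$ is small.

By \eqref{cell2} and \eqref{gamma}, $F(M+D^2w)\le c+2\eta+a$ in the viscosity sense near $\Gamma$. For small $\sigma$, the same inequality therefore holds for $N:=D^2w^\sigma$ at almost every point of $\Gamma^\sigma$. At these points we also have $N\ge-\eta I$. Thus $\lambda_i(M+N)\ge\lambda_i(M)-\eta$ for $i<n$, and
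\[
F(M)-\arctan\lambda_n(M)-(n-1)\eta+\arctan\lambda_n(M+N)\le c+2\eta+a .
\]
By the definition of $c_-(M)$ and the choice of $\eta$, this gives $\arctan\lambda_n(M+N)\le\pi/2-\eta$. Hence $N\le K'I$, with $K':=\cot\eta+|M|$.

At each point of $\Gamma^\sigma$, the function $w^\sigma$ is touched from both sides by paraboloids of bounded opening. So the map $x\mapsto x+Dw^\sigma(x)/\eta$ is Lipschitz on $\Gamma^\sigma$. Its image contains $B_1$, and its Jacobian is at most $(1+K'/\eta)^n$ almost everywhere. The area formula yields
\[
|\Gamma^\sigma|\ge\gamma:=|B_1|(1+K'/\eta)^{-n}.
\]
Letting $\sigma\to0$ gives $|\Gamma|\ge\gamma$.

\emph{Step 2: if $\sqrt\delta\,x_0\in\Gamma$, then $\mu v_\mu(x_0)\le c+(n+1)\eta$ for every $\mu\ge\delta$.} By the definition of $\Gamma$, there is an affine function $\ell$ with $\ell(x_0)=0$ such that
\[
\tilde v(x):=v_\delta(x)-v_\delta(x_0)-\ell(x)+\frac\eta2|x-x_0|^2\ge0\qquad\text{on }\R^n .
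\]
Set
\[
Z:=\tilde v+\frac{\delta\ell+\delta v_\delta(x_0)+n\eta}{\mu}.
\]
Then $D^2Z=D^2v_\delta+\eta I$. Using $\mu\tilde v\ge\delta\tilde v$, we obtain in the viscosity sense
\[
\mu Z\ge\delta v_\delta+n\eta\ge F(M+D^2Z)+V .
\]
So $Z$ is a supersolution of \eqref{cell} with discount $\mu$, and it tends to $+\infty$ at infinity. Comparison on a large ball gives $v_\mu\le Z$. At $x_0$ this reads $\mu v_\mu(x_0)\le\delta v_\delta(x_0)+n\eta$, and \eqref{gamma} proves the claim.

\emph{Step 3: the ergodic theorem.} For $\mu_0>0$, consider the stationary set
\[
E_{\mu_0}:=\{x:\ \mu v_\mu(x)\le c+(n+1)\eta\text{ for all }\mu\ge\mu_0\}.
\]
By Steps 1 and 2, almost surely it fills a proportion at least $\gamma/|B_R|$ of $B_{R/\sqrt\delta}$ for arbitrarily small $\delta$. Hence $\PP(0\in E_{\mu_0})\ge\gamma/|B_R|$.

These events decrease as $\mu_0\to0$. So with positive probability $\mu v_\mu(0)\le c+(n+1)\eta$ for all $\mu>0$. Since $F^*(M)$ is deterministic, $F^*(M)\le c+(n+1)\eta$. Now let $\eta\to0$.
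\end{proof}

\subsection{Conclusion}

By Proposition \ref{dichotomy}, either $F_*(M)=F^*(M)$, or
\begin{equation}\label{alt}
c_-(M)\le F_*(M)<F^*(M)\le c_+(M).
\end{equation}
If $c_+(M)\le c_-(M)$, then \eqref{alt} is impossible, and Proposition \ref{sandwich} gives part (i).

For part (ii), uniqueness gives the scaling relation $u^\eps(x,t)=s^2u^{\eps/s}(x/s,t/s^2)$ for all $s>0$. Taking $s$ large extends Proposition \ref{barrier} to all $x$ and $t$. We may then let $\eta\to0$, and obtain
\[
\limsup_{\eps\to0}u^\eps(x,t)\ge Q_M(x)+c_+(M)t,\qquad
\liminf_{\eps\to0}u^\eps(x,t)\le Q_M(x)+c_-(M)t .
\]
By Proposition \ref{sandwich}, $F^*(M)\ge c_+(M)>c_-(M)\ge F_*(M)$. So \eqref{alt} holds, and $F^*(M)=c_+(M)$, $F_*(M)=c_-(M)$. A second use of Proposition \ref{sandwich} gives the reverse inequalities. Theorem \ref{main} is proved.\qed

\medskip
The positive half extends to some other data. Suppose that $U^*$ is a classical solution and that $c_+(D^2U^*)\le c_-(D^2U^*)$ everywhere. Then $U^*$ also solves the equation for $U_*$, so the two coincide, and $u^\eps\to U^*$ locally uniformly almost surely.

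\section{Almost periodic media}

The obstruction of Theorem \ref{main}(ii) does not occur in periodic or almost periodic media.

\begin{theorem}
Let $V$ be Lipschitz and almost periodic in the sense of Bohr, with $|V|\le a<\pi/2$. There is a nondecreasing Lipschitz function $\bar F$ such that, for every initial datum, $u^\eps$ converges locally uniformly to the solution of $\partial_tu=\bar F(D^2u)$.
\end{theorem}

\begin{proof}
We combine Lemma \ref{holder} with the argument of Ishii \cite{I}. Fix $M$ and $\kappa>0$. There is $R$ such that every point of $\R^n$ is within distance $R$ of some $z$ with $\|V(\cdot+z)-V\|_\infty\le\kappa$. For such $z$, comparison gives $|\delta v_\delta(z)-\delta v_\delta(0)|\le\kappa$. By Lemma \ref{holder},
\[
\|\delta v_\delta-\delta v_\delta(0)\|_\infty\le\kappa+L(\sqrt\delta R)^{1/2}.
\]
So the oscillation of $\delta v_\delta$ tends to $0$.

For any $\mu>0$, the function $v_\delta+\|v_\delta\|_\infty+\mu^{-1}\sup(\delta v_\delta)$ is a supersolution of \eqref{cell} with discount $\mu$. Therefore
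\[
\limsup_{\mu\to0}\sup(\mu v_\mu)\le\sup(\delta v_\delta),
\]
and likewise $\liminf_{\mu\to0}\inf(\mu v_\mu)\ge\inf(\delta v_\delta)$. Hence $\mu v_\mu$ converges uniformly to a constant $\bar F(M)$. Thus \eqref{unif} holds with $F_*=F^*=\bar F$, and Proposition \ref{sandwich} applies.
\end{proof}

The constant $\pi/2$ cannot be increased. Let $V=V(x_1)$ be periodic with $\max V=-\min V>\pi/2$, and let $u_0=0$. Take an interval about a maximum point of $V(\cdot/\eps)$ on which $V(\cdot/\eps)>\max V-\kappa$. Let $g\ge0$ be smooth, zero at that point and very large at the ends of the interval. Then $(\max V-\kappa-\pi/2)t-g(x_1)$ is a subsolution there. It follows that $u^\eps\ge(\max V-\pi/2)t$ at the maximum points, and similarly $u^\eps\le-(\max V-\pi/2)t$ at the minimum points. Both sets become dense as $\eps\to0$, so $u^\eps$ has no locally uniform limit.

\end{document}
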